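# Artificial Intelligence at Scale: Universal Laws of Who Gets Replaced in Sequential Teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how a principal should deploy many AI agents in a team disciplined by peer monitoring. Cheng, Dogan and Yildirim (2025) characterize the optimum for one AI agent and three workers. We ask who is replaced, how much capacity is used, and what happens to wages when the team and the AI stock are large. We obtain four results. First, when a few shirkers do most of the damage, optimal deployment converges to a law that does not depend on the details of the production function. Humans form one randomly placed block. Its endpoint has a triangular distribution as long as AI can perform at most half of the tasks, and a one-parameter family describes larger AI shares. Second, a different universal law holds when efforts are nearly additive. Third, for long O-ring teams we find the optimal wages and the distribution of the last human up to exponentially small errors. Capacity is fully used up to one third of the team and partly idle beyond that threshold. Fourth, the wage hierarchy that survives in three-worker teams breaks down at scale.

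**Keywords:** artificial intelligence, peer monitoring, teams, position uncertainty, organizational design

**JEL Codes:** D82, D86, J31, L23, M54, O33

## 1 Introduction

A firm that adopts artificial intelligence (AI) seldom stops at one task. It must decide how to spread many AI agents over a long workflow, and this decision changes the incentives of everyone who stays. Part of a worker's reason to work is that his colleagues would give up if he did. An AI agent does not give up, so it removes this discipline from the workers who precede it.

Cheng, Dogan and Yildirim (2025), henceforth CDY, formalize this point in the sequential team of Winter (2010). They show that the principal gains from deploying AI secretly and at random. With three workers and one AI agent, they find that the middle worker is safe, that capacity may be left idle, and that wages keep their order. With several AI agents, they observe that randomization still helps but do not determine the optimum. We take up their questions for large teams with many AI agents. Who is replaced, and with what probability? When does capacity go unused? What happens to pay?

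The principal now chooses a lottery over exponentially many team compositions, and she faces two costs. The first comes from employing extra humans or separating them from one another. The second arises when a worker can guess that few humans follow him, since he must then be paid more. A single block of humans minimizes the first cost. The second determines where the block is placed. The analysis gives four insights.

First, replacement obeys a universal law. Call production *fragile* if a number of shirkers that is small relative to the AI stock does nearly all the possible damage. In every optimal deployment, almost all humans then form one block. When AI can perform at most half of the tasks, the end of the block has a triangular limit distribution, whatever the production function. Under full utilization, two thirds of the AI works behind the humans and one third in front. For larger AI shares with full utilization, the law depends on that share alone, and it approaches a sine-squared density as humans become scarce.

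Second, a different universal law holds at the opposite extreme, where efforts are nearly additive. Replacement risk jumps from zero to one half at a cutoff position and then rises linearly to one.

Third, utilization has a threshold. Under the O-ring technology, CDY find that a three-worker team uses its AI fully. We show that a long team does so up to an AI share of one third. Above that share the principal withholds capacity, and the idle fraction grows toward one third.

Fourth, wages need not rise along the chain. With nearly additive efforts, they fall by half at the cutoff. A reversal also occurs under the O-ring technology.

Two extensions show what secrecy achieves. Under fragile production, no other monitoring network or disclosure policy improves on the secretly staffed chain at the order that determines the law. For every technology and every AI share up to one half, secret deployment costs at most a constant times as much as AI programmed to punish shirking.

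Our work belongs to the literature on peer monitoring. The model and the domino argument behind Proposition 1 are due to Winter (2010) and CDY. Gershkov and Winter (2015) study how peer monitoring interacts with monitoring by the principal. Banerjee, Singh and Bandyopadhyay (2026) study AI replacement by comparing risk-adjusted costs.

The paper also relates to work on uncertainty as an incentive device. The idea that not knowing one's place in a sequence sustains effort appears in Gallice and Monzón (2019). Halac, Lipnowski and Rappoport (2021) create rank uncertainty through private contracts, and Ichihashi, Li and Zou (2026) study confidential task assignment. In our setting positions and contracts are public. The uncertainty comes only from AI deployment, and we find its optimal distribution.

Section 2 presents the model and Section 3 the main results. Section 4 contains the O-ring solution and the extensions, and Section 5 concludes. Proofs are in the appendix.

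## 2 Model

A project consists of $n$ tasks performed in the order $1,\dots,n$. The environment is that of CDY, except that the principal (she) has $A$ AI agents, where $1\le A<n$. Write $m=n-A$.

**Production, information, and contracts.** Worker $i$ (he) either completes task $i$ at cost $c>0$ or shirks. If $i>1$, he first sees whether task $i-1$ was completed. With $k$ completed tasks, the project succeeds with probability $p_k$, which is strictly increasing and strictly convex in $k$. Workers are risk neutral. An employed worker $i$ receives $w_i$ after success and nothing after failure.

**AI replacement.** An AI agent always completes its task and costs the principal $c$. A *replacement strategy* $\xi$ is a distribution over sets $H\subseteq\{1,\dots,n\}$ with $|H|\ge m$, where $H$ is the set of tasks left to humans. Let $h_i=\Pr(i\in H)$. Worker $i$'s replacement risk is $x_i=1-h_i$.

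**Timing.** The principal publicly commits to $(\xi,w)$, and $H$ is drawn. Each worker learns only whether he is employed. Tasks are then performed in order, and the outcome determines pay.

### 2.1 Discussion of Model Setup

**Capacity.** The limit of $A$ agents applies to every realization. For $A=1$, the strategies are those of CDY. For $A>1$, the marginals $x_i$ no longer determine incentives, and we allow arbitrary correlation.

**Equilibrium.** We use sequential equilibrium. As in CDY, full effort must be an equilibrium outcome, but it need not be the only one.

## 3 Analysis

**Definition 1.** A pair $(\xi,w)$ is *feasible* if it admits an equilibrium in which every employed worker exerts effort on the path. Its cost is
$$W=\sum_i\,[x_ic+h_ip_nw_i].$$
Let $W^*$ be the infimum of $W$ over feasible pairs. A feasible pair attaining it is *optimal*.

**Optimal compensation for a fixed replacement strategy.** A *block* of $H$ is a maximal set of consecutive human positions. For $i\in H$, let $L_i$ be the number of workers from $i$ to the end of his block, himself included. Let $q_j=1-p_{n-j}/p_n$ be the proportional loss from $j$ shirkers. It is increasing and concave, with $q_0=0$.

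**Proposition 1.** *Every feasible pair satisfies*
$$w_i\ge w_i^\xi:=\frac{c}{p_n\,\mathbb E[q_{L_i}\mid i\in H]}\qquad\text{whenever }h_i>0.$$
*The pair $(\xi,w^\xi)$ is feasible if $H$ is always a window $[T-m+1,T]$, or always an initial segment $[1,T]$.*

**Tradeoffs of replacement.** Choose any baseline $\sigma\in[0,p_0/p_n]$ and write
$$\frac{p_{n-j}}{p_n}=\sigma+(1-\sigma)d_j,\qquad D_k=\sum_{j=1}^k d_j,\qquad D=D_n.$$
The sequence $d_j$ is nonnegative, decreasing and convex, with $d_0=1$. Define the *wage premium* $\hat\mu_i$ and the *normalized rent* $J$ by
$$w_i=\frac{c(1+\hat\mu_i)}{(1-\sigma)p_n},\qquad W=cn+\frac{cJ}{1-\sigma}.$$
Thus $J=\sigma\mathbb E|H|+\sum_i h_i\hat\mu_i$. Let $J^*$ correspond to $W^*$.

Put $z_i=\mathbb E[\mathbf 1_{i\in H}\,d_{L_i}]$ and $R_i=h_i-z_i$. At the wages $w^\xi$, the premium is $\mu_i=z_i/R_i$, and we denote the rent by $J(\xi)$. Workers with $h_i=0$ are omitted from sums. For any vector $\nu$, set
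$$\Phi_\nu(H)=\sum_{i\in H}\big[\sigma+(1+\nu_i)^2d_{L_i}-\nu_i^2\big].$$
Substituting $z_i=R_i\mu_i$ and $h_i=R_i(1+\mu_i)$ and completing the square gives
$$J(\xi)=\mathbb E\,\Phi_\nu(H)+\sum_iR_i(\mu_i-\nu_i)^2.\tag{1}$$
For $\nu=0$, this reads
$$J(\xi)=\underbrace{\mathbb E\Big[\sigma|H|+\sum_{i\in H}d_{L_i}\Big]}_{\text{staffing cost}}+\underbrace{\sum_i z_i^2/R_i}_{\text{predictability cost}}.\tag{2}$$

The staffing cost is at least $\sigma m+D_m$, and every window attains this bound. The predictability cost is large when particular workers are likely to be near the end of a block. Identity (1) turns a bound on $\Phi_\nu(H)$ for each composition $H$ into a bound for all lotteries. When that bound is tight, it also identifies the wages.

### 3.1 Optimal Replacement Strategy

We consider sequences of teams. The technology and the baseline may vary along the sequence. Measure position by
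$$t_i=(i-m)/A,$$
so that the last $A$ tasks correspond to $(0,1]$. We write $a_i\approx b_i$ on a set of positions if, for each $\varepsilon>0$, all but $o(A)$ of them satisfy $|a_i-b_i|<\varepsilon$. A random variable is $o_P(A)$ if its ratio to $A$ tends to zero in probability.

**Fragile production.** Production is *fragile* if $D_{\lfloor\varepsilon A\rfloor}/D\to1$ for every $\varepsilon\in(0,1)$. This holds for every fixed summable sequence $(d_j)$ when $A\to\infty$. It also holds for the O-ring technology $p_k=\alpha^{n-k}$ whenever $A(1-\alpha)\to\infty$.

To describe the limit, fix $\ell\in(0,1]$ and consider the equation
$$2u(t)=v+\int_{(t-\ell)^+}^{t}u(s)^2\,ds,\qquad t\ge0.\tag{3}$$
Let $v_\ell$ be the smallest $v>0$ for which the solution does not stay bounded on $[0,1]$, and let $u_\ell$ be that solution. Lemma 1 shows that $u_\ell$ explodes exactly at $t=1$. It also shows that exactly one distribution $F_\ell$ on $[0,1]$ has a density satisfying
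$$f_\ell(t)=u_\ell(t)\,[F_\ell(t+\ell)-F_\ell(t)].\tag{4}$$
None of these objects involves the technology. For $\ell=1$,
$$v_1=4,\qquad u_1(t)=\frac2{1-t},\qquad F_1(t)=1-(1-t)^2.$$

Utilization depends on the chance of success after a long cascade of shirking. The two relevant conditions are
$$\text{(C1)}\quad \frac{p_0}{p_n}\Big(\frac AD\Big)^2\to\infty,\qquad\qquad\text{(C2)}\quad \frac{p_A}{p_n}\Big(\frac AD\Big)^2\to0.$$
Under fragility, (C1) holds whenever $p_0/p_n$ is bounded away from zero. A fixed O-ring technology satisfies (C2) whenever $A=O(m)$.

**Theorem 1.** *Suppose production is fragile and $m/A\to\rho\in(0,\infty]$. If $\rho<1$, suppose also that (C1) or (C2) holds. Set $\ell=\rho$ if $\rho<1$ and (C1) holds, and $\ell=1$ otherwise. Then*
$$J^*=\sigma m+D_m+(v_\ell+o(1))\frac{D^2}{A}.$$
*Every sequence of feasible pairs with $J=J^*+o(D^2/A)$, and hence every sequence of optimal pairs, has the following properties.*

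1. *(Structure) Only $o_P(A)$ humans lie outside the longest block. If $T$ is the last position of that block, then $(T-m)/A$ converges in distribution to $F_\ell$.*
2. *(Risk and wages) For $i>m$, we have $x_i\approx F_\ell(t_i)$ and $A\hat\mu_i/D\approx u_\ell(t_i)$.*
3. *(Full utilization) Under (C1), $\mathbb E|H|=m+o(A)$ and*
$$\sum_{i=1}^n\Big|x_i-\big[1-F_\ell(i/A)+F_\ell(t_i)\big]\Big|=o(A).$$
4. *(Idle capacity) If $\rho<1$ and (C2) holds, the idle fraction $\mathbb E(|H|-m)/A$ lies between $(1-\rho)^3/3-o(1)$ and $1/3+o(1)$.*

**Replacement risk by position.** Suppose that $A\le n/2$ and (C1) holds. The theorem gives
$$x_i\approx\begin{cases}(1-i/A)^2,& i\le A,\\ 0,& A<i\le n-A,\\ 1-\big((n-i)/A\big)^2,& i>n-A.\end{cases}$$
The safe middle worker of CDY becomes a safe core of $n-2A$ workers, and the end of the chain receives twice as much AI as the front. The technology sets the scale $D$ of the wage premia but has no effect on this profile.

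For intuition, suppose that the end of the block has density $f$ and that position $t$ is human with probability $h(t)$. Then $z_i$ is roughly $Df(t_i)/A$, so the predictability cost is roughly $(D^2/A)\int f^2/h$. The technology factors out. A uniform endpoint performs poorly, because an employed worker near position $n$ can infer that the block is about to end. The optimal density vanishes there, so that such workers are rarely employed.

When AI can perform more than half of the tasks and is fully used, the block is shorter than the range over which it moves, and no position is safe. The next result locates the humans when few remain.

**Corollary 1.** *As $\ell\downarrow0$, $v_\ell=1/\ell+\pi^2\ell+o(\ell)$, and $F_\ell$ converges weakly to the distribution with density $2\sin^2(\pi t)$.*

The last humans are thus most likely to work in the middle of the chain. The limit density is known in statistics as the minimizer of Fisher information on an interval (Huber, 1974; Bickel, 1981).

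**Utilization of AI capacity.** An additional human at the front of the block earns a rent, which reflects the chance that the project survives his cascade. However, employing him in this role makes him less sure, whenever he is employed, that he is near the end. This saving is of order $(D/A)^2$. Conditions (C1) and (C2) compare the two effects.

**Nearly additive production.** Production is *nearly additive* if $A\to\infty$, $A=o(n)$, and $q_{\Gamma A}/(\Gamma Aq_1)\to1$ for every positive integer $\Gamma$. Losses then grow linearly on the scale of the AI stock. An example is $p_k=P(k/n)$, with $P$ fixed and continuously differentiable, for any $A\to\infty$ with $A=o(n)$. Define the benchmark
$$\underline W=cA+c\sum_{j=A+1}^n\frac1{q_j},$$
which we interpret in Section 4.3.

**Theorem 2.** *If production is nearly additive, then*
$$W^*=\underline W+(1+\ln4+o(1))\,c/q_1.$$
*This expansion is attained by a window that ends at $m$ with probability $1/2$, and otherwise ends at a uniformly chosen later position. Every sequence of feasible pairs with $W=W^*+o(c/q_1)$ satisfies*
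$$\begin{aligned}x_i&\approx0,& p_nq_Aw_i/c&\approx\frac4{1-4t_i}&&\text{for }m-A<i\le m,\\ x_i&\approx\frac{1+t_i}2,& p_nq_Aw_i/c&\approx\frac2{1-t_i}&&\text{for }i>m.\end{aligned}$$

**Impact of AI adoption on wages.** Wages in Theorem 2 rise up to position $m$, fall by half, and rise again. A worker just before $m$ knows that, half of the time, almost no human follows him. An employed worker just after $m$ knows that this event has not occurred. He expects a longer cascade and is cheaper to motivate. The increasing wage order in Proposition 5 of CDY therefore does not extend to many AI agents.

## 4 Extensions

### 4.1 Task Complementarity: The O-Ring Team

For the O-ring technology $p_k=\alpha^{n-k}$ (Kremer, 1993), we obtain a much finer solution, which does not require $A$ to be large. Take $\sigma=0$, so that $d_j=\alpha^j$. Let
$$\beta=\frac\alpha{1-\alpha},\qquad y_0=1,\qquad y_{k+1}=y_k-\frac{y_k^2}2.$$
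The numbers $1-y_k$ are those in Moser's (1956) solution of Cayley's stopping problem. Let $\delta\in(0,1)$ be the unique solution of
$$\sum_{k\ge0}\frac{\alpha^{k+1}}{(1-\delta\alpha^k)^2}=\beta+2\beta^2y_A.\tag{5}$$
Define
$$\nu_i=\frac{\delta\alpha^{m-i}}{1-\delta\alpha^{m-i}}\quad\text{for all integers }i\le m,\qquad \nu_i=\beta y_{n-i}\quad\text{for }m<i\le n,$$
and set
$$\eta_m=1,\qquad\eta_{i+1}=\eta_i\,\frac{(1-\nu_i/\beta)(1+\nu_{i+1})}{1+\nu_i},\qquad V=\beta+2\beta^2y_A-\sum_{i\le m}\nu_i^2.$$

**Theorem 3.** *Fix $\alpha\in(0,1)$ and $\Gamma\ge1$. For all sufficiently large $m$ and all $1\le A\le m^\Gamma$, optimal pairs exist, and each has the following properties.*

1. *The humans form a single block $[S,T]$ with probability one.*
2. *Up to errors exponentially small in $m$, we have $W^*=c(n+V)$, $w_i=c(1+\nu_i)$ for all $i$, and $\Pr(T\ge i)=\eta_i$ for $i\ge m$.*
3. *If $T=m+k$, the number of AI agents at the front is $S-1=(\min\{k,m-k\})^++O(\log n)$.*
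4. *All $A$ agents are always used if $A\le n/3$. Some are idle with positive probability if $A\ge n/3+C\log n$. If $m/A\to\rho\in(0,\infty)$, the idle fraction converges to*
$$\tfrac13\big[2(1-\rho/2)_+^3-(1-\rho)_+^3\big].$$
5. *As $A\to\infty$, $\hat\mu_m/\hat\mu_{m+1}\to1+\alpha$, so worker $m$ earns more than his successor.*

*All constants depend only on $\alpha$ and $\Gamma$.*

Counted from the end of the chain, the premia of the last $A$ workers are proportional to $1,\frac12,\frac38,\frac{39}{128},\dots$, whatever the degree of complementarity. Part 3 explains the utilization threshold. As the end of the block moves later, its start follows only until about position $m/2$. The start then moves back toward the front, so the block lengthens and AI is withdrawn.

### 4.2 Network Structure

A richer network could carry information past the AI agents. To evaluate this option, keep the order of tasks fixed. After drawing $H$, let the principal choose who observes which earlier actions and send private messages from finite sets. Bonuses may depend on these messages, provided that each worker knows his own bonus when he acts.

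**Proposition 2.** *Under the assumptions of Theorem 1, every such organization that induces full effort has $J\ge J^*-o(D^2/A)$, where $J^*$ is the optimal rent in the chain.*

Thus one link per worker and no disclosure suffice to attain even the constant $v_\ell$.

### 4.3 Strategic AI

CDY also consider AI that is programmed to shirk whenever its predecessor shirks. Placing such agents in the last $A$ positions gives each remaining worker the longest possible cascade and costs $\underline W$. Secret deployment of ordinary AI comes close to this benchmark in every finite team.

**Proposition 3.** *For every technology and every $A\le n/2$,*
$$\underline W\le W^*\le\underline W+4cA/q_A\le9\underline W.$$

The gain from secrecy can be large. Let $p_k=P(k/n)$ with $P$ twice continuously differentiable, and let $\gamma=P'(1)/P(1)$. Then $1/q_j=n/(\gamma j)+O(1)$ uniformly in $j$, so
$$W^*=(cn/\gamma)\ln(n/A)+O(n).$$
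The best deterministic deployment costs $cA+c\sum_{j\le m}1/q_j=(cn/\gamma)\ln n+O(n)$. Hence $\sqrt n$ secretly placed agents asymptotically halve the principal's cost, while the same agents placed openly save a vanishing fraction of it.

## 5 Conclusion

With many AI agents, the principal keeps the humans together and conceals where their block ends. The best way to conceal it depends on little beyond the AI share and on whether production is fragile or nearly additive. Table 1 collects the findings.

**Table 1: Summary of findings**

| Question | Finding in large teams |
|---|---|
| Who is replaced under fragile production? | Those outside one random block, whose endpoint is triangular for $A\le n/2$. |
| Who is replaced under nearly additive production? | Risk rises linearly from one half to one over the last $A$ tasks. |
| Is capacity fully used? | In the O-ring team, only up to an AI share of one third. |
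| Is the wage order preserved? | Not in general. It can reverse at position $n-A$. |

Some cases remain open. Between the two regimes, for example with a fixed smooth $P$ and $A$ proportional to $n$, we have only Proposition 3. Theorem 1 also leaves open the case $\rho<1$ when neither (C1) nor (C2) holds.

## References

Banerjee, B., Singh, S., and Bandyopadhyay, S. (2026). The human-AI substitution principle: When will you be replaced by AI in your organization? arXiv:2607.20781.

Bickel, P. J. (1981). Minimax estimation of the mean of a normal distribution when the parameter space is restricted. *Annals of Statistics*, 9(6):1301–1309.

Cheng, X., Dogan, M., and Yildirim, P. (2025). Artificial intelligence in team dynamics: Who gets replaced and why? arXiv:2506.12337.

Gallice, A. and Monzón, I. (2019). Co-operation in social dilemmas through position uncertainty. *Economic Journal*, 129(621):2137–2154.

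Gershkov, A. and Winter, E. (2015). Formal versus informal monitoring in teams. *American Economic Journal: Microeconomics*, 7(2):27–44.

Halac, M., Lipnowski, E., and Rappoport, D. (2021). Rank uncertainty in organizations. *American Economic Review*, 111(3):757–786.

Huber, P. J. (1974). Fisher information and spline interpolation. *Annals of Statistics*, 2(5):1029–1033.

Ichihashi, S., Li, F., and Zou, D. (2026). Monitoring hierarchies in knowledge production. arXiv:2609.10499.

Kremer, M. (1993). The O-ring theory of economic development. *Quarterly Journal of Economics*, 108(3):551–575.

Moser, L. (1956). On a problem of Cayley. *Scripta Mathematica*, 22:289–292.

Winter, E. (2010). Transparency and incentives among peers. *RAND Journal of Economics*, 41(3):504–523.

## Appendix A: Supporting Statements

The letters $C$ and $c_0$ denote positive constants that may change from line to line. We write $a\asymp b$ if $c_0b\le a\le Cb$.

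### A.1 The Limit Profile

**Lemma 1.** *For $\ell\in(0,1]$, the number $v_\ell$ exists and is at least 4. The function $u_\ell$ is finite and increasing on $[0,1)$. For $0<v<v_\ell$, the solution of (3) is continuous and increasing on $[0,1]$, and it increases to $u_\ell$ on $[0,1)$ as $v\uparrow v_\ell$.*

*Exactly one distribution satisfies (4). Its density is continuous, with $f_\ell(t)\asymp1-t$. With $h(t)=F_\ell(t+\ell)-F_\ell(t)$, we have $\int_0^1f_\ell^2/h=v_\ell$.*

**Proof.** Extend $u$ by zero to $t<0$. Equation (3) is equivalent to
$$2u'(t)=u(t)^2-u(t-\ell)^2,\qquad u(0)=v/2.$$
Solving on successive intervals of length $\ell$ gives a unique maximal solution $u^v$ on $[0,s_v)$. As long as it has been increasing, the right side is positive. Hence it is strictly increasing, and it tends to infinity at $s_v$ if $s_v<\infty$. It is increasing in $v$ by Picard iteration in (3), and continuous in $v$ by Gronwall's inequality.

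Comparison with the equation without delay gives $u^v(t)\le2/(4/v-t)$ for $t<4/v$, with equality if also $t\le\ell$. Thus $s_v>1$ for $v<4$, and $s_v\le1$ for $v\ge4/\ell$. The set $\{v:s_v>1\}$ is therefore an open interval $(0,v_\ell)$ with $4\le v_\ell<\infty$.

Suppose $s=s_{v_\ell}<1$. Take $0<a<\min\{\ell/2,1-s\}$ and $M=u_\ell(s-\ell/2)$. For $v<v_\ell$, we have $2(u^v)'\ge(u^v)^2-M^2$ on $[s,s+a]$. Also $u^v(s)\to\infty$ as $v\uparrow v_\ell$. So $u^v$ explodes before $s+a$ for some $v<v_\ell$, a contradiction. Hence $s_{v_\ell}=1$. Since $(1/u_\ell)'\to-1/2$ as $t\uparrow1$, it follows that $1/u_\ell\asymp1-t$. Substituting this back into the equation gives $u_\ell(t)=2/(1-t)+O(1)$.

For $\bar F=1-F$, equation (4) reads
$$\bar F'(t)=-u_\ell(t)[\bar F(t)-\bar F(t+\ell)],\qquad \bar F=0\text{ on }[1,\infty).$$
On $[1-\ell,1)$, its solutions are the multiples of $\exp(-\int u_\ell)\asymp(1-t)^2$. Each extends uniquely backward to $0$. A positive multiple remains strictly decreasing, since the bracket stays positive. The normalization $\bar F(0)=1$ gives existence, uniqueness and the stated properties of $f_\ell$.

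Finally, integrating (3) against $f_\ell$ gives $2\int u_\ell f_\ell=v_\ell+\int u_\ell^2h$. Both integrals equal $\int f_\ell^2/h$, which is finite because $u_\ell f_\ell$ is bounded. ∎

### A.2 Cost Bounds under Fragile Production

Here we assume the hypotheses of Theorem 1 and drop the subscript $\ell$. By a diagonal argument, there are integers $1\le K=o(A)$ with $D_K/D\to1$. Hence $A\to\infty$, $D=o(A)$, and eventually $K\le m$.

**Lemma 2.** $J^*\le\sigma m+D_m+(v+o(1))D^2/A$.

**Proof.** Draw $T\in\{m,\dots,n\}$ with probabilities $\xi_T$ proportional to $f((T-m)/(A+1))$. Uniformly in $T$,
$$A\xi_T=f(t_T)+o(1),\qquad \xi_T\asymp(n-T+1)/A^2.$$
Use $H=[1,T]$ if $\rho<1$ and (C2) holds, and $H=[T-m+1,T]$ otherwise. Proposition 1 gives feasibility at the wages $w^\xi$.

The staffing cost in (2) is $\sigma m+D_m$ for windows. For initial segments, it is larger by at most $A(\sigma+d_m)$, which is $o(D^2/A)$ by (C2). It remains to bound $\sum_i z_i^2/R_i$, where
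$$z_i=\sum_jd_j\xi_{i+j-1},\qquad R_i=\sum_j(1-d_j)\xi_{i+j-1}.$$
The index $j$ runs from 1 to $m$ for windows and from 1 to $n$ for initial segments. In particular, $z_i\le CD/A=o(1)$. Fix $0<\varepsilon<\min\{\rho,1\}/4$. The constants below do not depend on $\varepsilon$.

*Positions with $0\le t_i\le1-\varepsilon$.* Fragility and uniform continuity of $f$ give $Az_i/D=f(t_i)+o(1)$ uniformly. Also $R_i=h(t_i)+o(1)$, and $h$ is bounded away from zero here. These positions contribute at most $(v+o(1))D^2/A$ by Lemma 1.

*Positions with $t_i>1-\varepsilon$.* Let $j'=\max\{j,\lceil2D\rceil\}$. Convexity and $d_{j'}\le D/j'$ give
$$1-d_j\ge\frac j{j'}(1-d_{j'})\ge\frac{j}{2(j+2D)}.$$
Put $k=n-i+1$. Keeping only the terms $j\ge k/2$ in $R_i$, we obtain
$$R_i\ge\frac{c_0k^3}{A^2(k+D)},\qquad z_i\le\frac{Ck\min\{D,k\}}{A^2}.$$
Thus $z_i^2/R_i\le CD^2/A^2$, and these positions contribute at most $C\varepsilon D^2/A$.

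*Positions with $-\varepsilon\le t_i<0$.* Here $h_i\ge F(\min\{\rho,1\}/2)-o(1)$, so $R_i\ge c_0$. These positions also contribute at most $C\varepsilon D^2/A$.

*Positions with $t_i<-\varepsilon$.* Here $L_i\ge m-i+1>\varepsilon A$, so eventually $z_i/h_i\le d_{m-i+1}\le1/2$. Hence $z_i^2/R_i\le2z_id_{m-i+1}$. The sum is at most $C(D/A)(D-D_K)=o(D^2/A)$.

Letting $\varepsilon\downarrow0$ completes the proof. ∎

For the lower bound, fix $\varepsilon\in(0,1)$. Let $g$ solve (3) with $v-\varepsilon$ in place of $v$. Then $1\le g\le M$ on $[0,1]$ for some finite $M$. Set
$$\nu_i=\frac DA\,g(t_i^+)\quad\text{for }i>m-K,\qquad\nu_i=0\quad\text{otherwise}.\tag{A.1}$$
For $i\in H$, let $r_i=|H\cap[i,n]|$. Let $\Psi(H)$ be $\Phi_\nu(H)$ with $r_i$ in place of $L_i$. Since $r_i\ge L_i$, we have $\Psi\le\Phi_\nu$. Let $U$ be the position of the $K$-th human from the end, and let $N(H)$ count the AI positions in $(m,U]$.

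**Lemma 3.** *Uniformly over sets with $|H|\ge m$,*
$$\Psi(H)\ge\sigma m+D_m+(v-\varepsilon-o(1))\frac{D^2}A+\mathbf 1_{\ell=1}\frac{D^2}{A^2}N(H).$$

**Proof.** We have $U>m-K$. Put $\tau=t_U^+$. Since $\nu$ is nonnegative and nondecreasing,
$$\Psi(H)\ge\sigma|H|+D_{|H|}+2D_K\nu_U-K\Big(\frac{MD}A\Big)^2-\sum_{i\in H,\,i\le U}\nu_i^2.$$
The third and fourth terms together equal $(2g(\tau)-o(1))D^2/A$.

If $\ell=1$, the last sum is at most
$$\frac{D^2}A\Big(\int_0^\tau g^2+o(1)\Big)-\frac{D^2}{A^2}N(H).$$
The claim follows from (3).

If $\ell=\rho<1$, the $m$ largest terms of the last sum total at most $\sum_{U-m<i\le U}\nu_i^2$. So the sum is at most
$$\frac{D^2}A\Big(\int_{(\tau-\ell)^+}^\tau g^2+o(1)\Big)+(|H|-m)\Big(\frac{MD}A\Big)^2.$$
Since $\sigma+d_j\ge p_0/p_n$ for every $j$,
$$\sigma|H|+D_{|H|}\ge\sigma m+D_m+(|H|-m)\,p_0/p_n.\tag{A.2}$$
By (C1), eventually $p_0/p_n\ge(MD/A)^2$. The claim again follows from (3). ∎

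### A.3 Cost Bounds for the O-Ring Team

Here $\nu$, $\eta$ and $V$ are as in Section 4.1.

**Lemma 4.** *(a) We have $1/(k+1)\le y_k\le2/(k+2)$ and $\beta y_A\le\nu_m\le(1+\alpha)\beta y_A$. For $m\le i<n$,*
$$0<\eta_{i+1}/\eta_i\le1-y_{n-i}/(1+\beta).$$

*(b) Uniformly in $A$ and in $|H|\ge m$, we have $\Phi_\nu(H)\ge V-O(\alpha^m)$. The bound improves by $\alpha$ if $H$ has several blocks, and by $\nu_m^2$ if $H$ is one block starting after $m$. For initial segments, $\Phi_\nu(H)=V+O(\alpha^m)$.*

**Proof.** Define
$$Y_i=\sum_{l\le i}\alpha^{i-l+1}(2\nu_l+\nu_l^2),\qquad e_i=Y_i-Y_{i-1}-\nu_i^2.$$
The recursion $Y_i=\alpha(Y_{i-1}+2\nu_i+\nu_i^2)$ gives $e_i=2\nu_i-Y_i/\beta$. Equation (5) says that $Y_m=2\beta^2y_A$. By induction, $Y_i=2\beta^2y_{n-i}$ for $i\ge m$. Hence $e_i=0$ for $i>m$, and $V=\beta+\sum_{i\le m}e_i$.

*Step 1: positions $i\le m$.* Write $\nu=\nu_i$ and
$$\nu'=\nu_{i-1}=\frac{\alpha\nu}{1+(1-\alpha)\nu}\le\alpha\nu.$$
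It follows that $Y_{i-1}\le\alpha Y_i$. In particular, $Y$ is increasing on its whole domain.

Let $\kappa=2\beta/(1+\alpha)$ and $\Delta_i=Y_i-\kappa\nu_i$. Then
$$\Delta_i-\alpha\Delta_{i-1}=\alpha[\nu^2-\kappa(\alpha\nu-\nu')]\ge0,$$
because $\alpha\nu-\nu'\le\alpha(1-\alpha)\nu^2$ and $\kappa\alpha(1-\alpha)<1$. Iterating backward gives $Y_i\ge\kappa\nu_i$. Thus $\nu_i\le\nu_m\le(1+\alpha)\beta y_A<\beta$.

Next let $\Delta_i'=2\beta\nu_i-Y_i$. Then
$$\Delta'_i-\alpha\Delta'_{i-1}=\alpha\Big[\frac{2\alpha\nu(1+\nu)}{1+(1-\alpha)\nu}-\nu^2\Big]\ge0,$$
because $\nu\le\beta$ implies $\alpha(1+\nu)\ge\nu$ and $1+(1-\alpha)\nu\le2$. Hence $Y_i\le2\beta\nu_i$, and in particular $\nu_m\ge\beta y_A$. The two bounds on $Y_i$ yield
$$0\le e_i\le(1-\alpha)Y_i\qquad(i\le m).\tag{A.3}$$

*Step 2: the rest of (a).* The bounds on $y_k$ follow from $1/y_{k+1}-1/y_k=1/(2-y_k)\in[1/2,1]$.

For $m\le i<n$, put $y=y_{n-i-1}$ and $y'=y_{n-i}$. We have $\beta y'\le\nu_i<\beta$. Also $(1-y')y\le y'$, since $y-y'=y^2/2\le yy'$. Therefore
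$$0<\frac{\eta_{i+1}}{\eta_i}\le\frac{(1-y')(1+\beta y)}{1+\beta y'}\le1-\frac{y'}{1+\beta y'}\le1-\frac{y'}{1+\beta}.$$

*Step 3: part (b).* Summing the definition of $\Phi_\nu$ over each block $B$ gives
$$\Phi_\nu(H)=\sum_{i\in H}e_i+\sum_B(1-\alpha^{|B|})(\beta+Y_{\min B-1}).\tag{A.4}$$
Suppose $k\ge1$ positions in $[1,m]$ are held by AI, and let $j$ be the last of them. By (A.3) and $Y_{i-1}\le\alpha Y_i$, their $e_i$ sum to at most $(1-\alpha^k)Y_j$.

At least $k$ humans lie beyond $m$, all in blocks that start after $j$. Since $1-\alpha^k$ is subadditive in $k$, the $Y$-terms of these blocks in (A.4) sum to at least $(1-\alpha^k)Y_j$. They therefore make up for the missing $e_i$. Since $0\le\sum_{i\le0}e_i\le Y_0\le\beta^2\alpha^m$, we obtain, also when $k=0$,
$$\Phi_\nu(H)\ge V-\beta+\beta\sum_B(1-\alpha^{|B|})-O(\alpha^m).$$
The last sum is at least $1-\alpha^m$. With several blocks it is at least $(1-\alpha)+(1-\alpha^{m-1})$, and $\beta(1-\alpha)=\alpha$.

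For one block starting after $m$, (A.4) is at least $(1-\alpha^m)(\beta+Y_m)$, and $\beta+Y_m\ge V+\nu_m^2$. The claim for initial segments is immediate from (A.4). ∎

## Appendix B: Proofs of Results

### B.1 Proofs of Section 3

**Proof of Proposition 1.** Suppose worker $i$ deviates from a full-effort equilibrium. The AI agent after his block, if there is one, completes its task. All later workers then receive their on-path signals and work. So at most $L_i$ tasks fail, and deterring the deviation requires $w_i\ge w_i^\xi$.

For sufficiency, let each worker shirk exactly when the preceding task failed. At the wages $w^\xi$, each is indifferent on the path. Derive beliefs from trembles of size $\epsilon^{n+1-i}$ for worker $i$. A worker $i$ who sees a failure then believes that only $i-1$ has shirked, and conditions $\xi$ on $\{i-1,i\}\subseteq H$. Shirking is a best response if
$$\mathbb E[p_{n-1}-p_{n-1-L_i}\mid i-1,i\in H]\le\mathbb E[p_n-p_{n-L_i}\mid i\in H].\tag{B.1}$$
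By convexity, the left integrand is at most the right one. For initial segments, the two conditioning events coincide. For windows, conditioning on $i-1\in H$ removes only the realization with $L_i=m$, in which the right integrand is largest. So (B.1) holds in both cases. ∎

**Proof of Theorem 1.**

*Step 1: cost.* By Proposition 1, identity (1) and Lemma 3, every feasible pair satisfies
$$J\ge J(\xi)\ge\sigma m+D_m+(v-\varepsilon-o(1))D^2/A.$$
Letting $\varepsilon\downarrow0$ and using Lemma 2 gives the formula for $J^*$.

Now take a sequence with $J=J^*+o(D^2/A)$. For each $\varepsilon$, with $\nu$ from (A.1), the same comparison gives
$$\sum_ih_i(\hat\mu_i-\mu_i)+\sum_iR_i(\mu_i-\nu_i)^2+\mathbf 1_{\ell=1}\frac{D^2}{A^2}\mathbb EN\le(\varepsilon+o(1))\frac{D^2}A.\tag{B.2}$$
All three terms are nonnegative. Since $N$ does not depend on $\varepsilon$, we have $\mathbb EN=o(A)$ when $\ell=1$.

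*Step 2: one block.* By (2),
$$\mathbb E\Big[\sigma(|H|-m)+\sum_{i\in H}d_{L_i}-D_m\Big]=O(D^2/A)=o(D).\tag{B.3}$$
By (A.2), the bracket is at least $(|H|-m)p_0/p_n\ge0$. Under (C1), this gives $\mathbb E|H|=m+o(A)$. In every case, $\sum_iz_i=(1+o(1))D$.

Fix $0<a<\min\{\rho,1\}/4$, and suppose at least $aA$ humans lie outside the longest block. Then the blocks can be divided into two groups with at least $aA$ humans each. If the longest block has that many, take it as one group. Otherwise, collect blocks until their total first reaches $aA$.

By subadditivity of $k\mapsto D_k$, the bracket in (B.3) is then at least $2D_{\lfloor aA\rfloor}-D=(1-o(1))D$. So this event has vanishing probability, and only $o_P(A)$ humans lie outside the longest block. In particular, $T\ge m-o_P(A)$.

*Step 3: who is employed.* Under (C1), Step 2 shows that $H$ differs from the window ending at $\max\{T,m\}$ in $o_P(A)$ positions. When $\ell=1$, the set $H\cap(m,n]$ differs from $(m,T]$ in $o_P(A)$ positions. Indeed, once the longest block has at least $K$ members, $N$ counts every AI position in $(m,T]$. Both differences are bounded by $2A$, so their expectations are $o(A)$.

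Pass to a subsequence along which $t_T$ converges in distribution to a measure $\tilde F$ on $[0,1]$. In either case, the step function with value $h_i$ on $(t_{i-1},t_i]$ converges in $L^1(0,1)$ to $\tilde h(t)=\tilde F([t,t+\ell])$. The same holds for $R_i$, since $\sum_iz_i=o(A)$.

*Step 4: the limit law.* Let $\varphi\ge0$ be bounded and continuous on $\mathbb R$, and zero on $(-\infty,-1]$. With probability tending to one, the last $K$ members of the longest block contribute $D_K=(1-o(1))D$ to $\sum_{i\in H}d_{L_i}$. They lie within $o(A)$ of $T$. Since $\sum_iz_i=(1+o(1))D$, it follows that
$$\frac1D\sum_iz_i\varphi(t_i)\to\int\varphi\,d\tilde F.$$
By Step 3,
$$\frac1D\sum_iR_i\nu_i\varphi(t_i)\to\int_0^1\varphi\, g\,\tilde h\,dt.$$
Each sum has at most $2A$ nonzero terms, and $z_i=R_i\mu_i$. By Cauchy–Schwarz and (B.2), the two limits differ by at most $\sqrt{2\varepsilon}\,\|\varphi\|_\infty$.

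As $\varepsilon\downarrow0$, $g$ increases to $u$. Monotone convergence gives $d\tilde F=u\tilde h\,dt$. By Lemma 1, $\tilde F=F$. Every subsequential limit is the same, which proves part 1.

*Step 5: the remaining claims.* The statements about $x_i$ follow from Step 3 and the uniform convergence of distribution functions to the continuous $F$.

For wages, (B.2) gives
$$\frac1A\sum_{i>m}R_i\big(A\mu_i/D-g(t_i)\big)^2\le\varepsilon+o(1),\qquad\frac1A\sum_ih_i\,\frac{A(\hat\mu_i-\mu_i)}D\to0.$$
On compact subsets of $[0,1)$, the limit $h$ of both weights is bounded away from zero, and $g\to u$ uniformly as $\varepsilon\downarrow0$. Hence $A\hat\mu_i/D\approx u(t_i)$.

For part 4, Steps 2 and 3 give
$$(T-2m)^+-o_P(A)\le|H|-m\le T-m+o_P(A).$$
Also $0\le|H|-m\le A$. Under $F_1$, the mean of $t$ is $1/3$ and the mean of $(t-\rho)^+$ is $(1-\rho)^3/3$. ∎

**Proof of Corollary 1.** For a density $\tilde f$ on $[0,1]$, extended by zero, let $\tilde h(t)=\int_t^{t+\ell}\tilde f$ on $[-\ell,1]$. Then $\int\tilde h=\ell$. For a function $y$, let $\Lambda y(t)=2y(t)-\int_{t-\ell}^ty^2$. Fubini's theorem gives
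$$\int\tilde f\,\Lambda y=\int\frac{\tilde f^2}{\tilde h}-\int\tilde h\Big(\frac{\tilde f}{\tilde h}-y\Big)^2.\tag{B.4}$$

*Upper bound.* Take $y=u_\ell$ and $\tilde f=2\sin^2(\pi t)$. Then
$$v_\ell\le\int\frac{\tilde f^2}{\tilde h}=\frac1\ell+\int\frac{(\tilde f-\tilde h/\ell)^2}{\tilde h}.$$
The last integrand is $O(\ell)$ on $[-\ell,0]\cup[1-\ell,1]$. Elsewhere, with $s=\min\{t,1-t\}+\ell$, we have $|\tilde f-\tilde h/\ell|\le C\ell s$ and $\tilde h/\ell\ge c_0s^2$. By dominated convergence, the last integral divided by $\ell$ tends to $\int\tilde f'^2/(4\tilde f)=\pi^2$.

*Lower bound.* Fix $\omega\in(0,\pi)$ and let $g(t)=\omega\tan(\omega(t-1/2))$, so that $g'=\omega^2+g^2$. For $y=1/\ell+g$, Taylor's formula gives $\Lambda y=1/\ell+\ell\omega^2+O(\ell^2)$ uniformly. Apply (B.4) with $\tilde f=f_\ell$:
$$v_\ell=1/\ell+\ell\omega^2+O(\ell^2)+\int h\,(u_\ell-y)^2.$$
Letting $\omega\uparrow\pi$ proves the expansion of $v_\ell$. For fixed $\omega$, we also obtain
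$$\int(h/\ell)(u_\ell-y)^2\to\pi^2-\omega^2.$$

*Limit distribution.* Let $F$ be a subsequential weak limit of $F_\ell$. The densities $h/\ell$ have the same weak limit. For smooth $\varphi$,
$$\int\varphi\,\frac h\ell\,(u_\ell-y)=\frac1\ell\int\varphi\Big(f_\ell-\frac h\ell\Big)-\int\varphi g\,\frac h\ell\ \longrightarrow\ \int\Big(\frac{\varphi'}2-\varphi g\Big)dF.$$
By Cauchy–Schwarz, the square of this limit is at most $(\pi^2-\omega^2)\int\varphi^2dF$.

Taking $\varphi=g$ and $I=\int g^2dF$ gives $(I-\omega^2)^2\le4(\pi^2-\omega^2)I$. So $I$ stays bounded as $\omega\uparrow\pi$, while $|g(0)|=|g(1)|\to\infty$. Hence $F$ has no atom at 0 or 1.

Next take $\varphi=\chi/\sin^2(\pi t)$, with $\chi$ smooth and compactly supported in $(0,1)$. As $\omega\uparrow\pi$, we have $g\to-\pi\cot(\pi t)$, and the inequality gives $\int\chi'\,dF/\sin^2(\pi t)=0$. Thus $dF/\sin^2(\pi t)$ is a multiple of Lebesgue measure on $(0,1)$. Total mass one determines the multiple. ∎

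**Proof of Theorem 2.** Define
$$Q_j=q_j/q_1\le j,\qquad G_i=\mathbb E[\mathbf 1_{i\in H}Q_{L_i}],\qquad\lambda_i=h_i/G_i=q_1p_nw_i^\xi/c,\qquad B=\sum_{j=A+1}^n1/Q_j.$$
Near additivity and $q_j\le1$ imply $Aq_1\to0$. So $q_1\underline W/c=B+o(1)$, and at the wages $w^\xi$ we have $q_1W/c=\sum_ih_i\lambda_i+o(1)$.

Fix an integer $\Gamma\ge4$ and let $Z=\{i:m-\Gamma A<i\le n\}$. By concavity, $Q_j/j\to1$ uniformly for $j\le(\Gamma+1)A$. Limits are taken with $\Gamma$ fixed, and constants do not depend on $\Gamma$.

*Step 1: upper bound.* Use the windows in the statement, which are feasible by Proposition 1. Positions outside $Z$ have $L_i\ge m-i+1$, so they contribute at most $B-\ln\Gamma+o(1)$ to $\sum_i h_i\lambda_i$.

Positions $i\le m$ in $Z$ are always human and have $\mathbb EL_i=m-i+1+(A+1)/4$. They contribute $\ln(1+4\Gamma)+o(1)$.

For $i>m$ and $k=n-i+1$, we have $h_i=k/(2A)$ and $\mathbb E[L_i\mid i\in H]=(k+1)/2$. These positions contribute $1+o(1)$. The total is at most $B+1+\ln4+O(1/\Gamma)+o(1)$.

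*Step 2: lower bound.* For any $\xi$, we have $\lambda_i\ge1/Q_{n-i+1}$ and $\sum_i x_i\le A$. So positions outside $Z$ contribute at least $B-\ln(\Gamma+1)-1/\Gamma-o(1)$.

Let $b=1+1/\Gamma$ and define
$$g(t)=\frac1{b/4-t}\quad(t\le0),\qquad g(t)=\frac2{b-t}\quad(0<t\le1),\qquad Y(t)=\int_{-\infty}^tg^2.$$
Then $Y=g$ for $t\le0$, and $Y=2g$ for $t>0$. With $\nu_i=g(t_i)/A$,
$$h_i\lambda_i=2\nu_ih_i-\nu_i^2G_i+G_i(\lambda_i-\nu_i)^2.$$
For $i\in H\cap Z$, let $s_i$ be the $t$-coordinate of the first position of his block that lies in $Z$. Exchanging the order of summation within blocks gives, uniformly in $H$,
$$\sum_{i\in H\cap Z}(2\nu_i-\nu_i^2L_i)=\frac1A\sum_{i\in H\cap Z}\big[2g(t_i)-Y(t_i)+Y(s_i)\big]+o(1).$$

Let $X$ be the set of AI positions $i\le m$ in $Z$, and let $Y_*=Y(-\Gamma)$. Since $|H\cap Z|\ge\Gamma A$ and $|X|\le A$, the last expression is at least
$$\int_{-\Gamma}^0Y+(\Gamma-1)Y_*+\Sigma-o(1)=\ln(4\Gamma)+1+\Sigma-O(1/\Gamma)-o(1),$$
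where
$$\Sigma=\frac1A\sum_{i\in H\cap Z}(Y(s_i)-Y_*)-\frac1A\sum_{i\in X}(Y(t_i)-Y_*).$$
Clearly $\Sigma\ge0$ if $X$ is empty. Otherwise let $j=\max X$ and write
$$A\Sigma=\sum_{i\in X}\big(Y(t_j)-Y(t_i)\big)+\Big[\sum_{i\in H\cap Z}(Y(s_i)-Y_*)-|X|(Y(t_j)-Y_*)\Big].\tag{B.5}$$
The first sum is nonnegative. So is the bracket, because at least $|X|$ humans lie beyond $m$, and each has $s_i>t_j$. Using $Q_L\le L$, we conclude that
$$\sum_ih_i\lambda_i\ge B+1+\ln4+\mathbb E\Sigma+\sum_{i\in Z}G_i(\lambda_i-\nu_i)^2-O(1/\Gamma)-o(1).$$
Letting $\Gamma\to\infty$ proves the cost formula. For a sequence with $W=W^*+o(c/q_1)$, we also get
$$\mathbb E\Sigma+\sum_{i\in Z}G_i(\lambda_i-\nu_i)^2\le C/\Gamma+o(1).\tag{B.6}$$

*Step 3: structure.* Call a human *late* if his block starts after $m-A$. Let $N'$ count the late humans together with the AI positions in $(m-A,m]$. Each late human has $Y(s_i)-Y_*\ge Y(-1)-Y(-4)\ge c_0$. We claim that
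$$N'/A\le C\sqrt\Sigma+o(1).$$

If $X$ is empty, then $N'/A\le C\Sigma$. The same holds if $t_j<-2$. In that case no AI lies in $(m-A,m]$, and the humans in $(j,m]$, who are not late, already cover the negative term in (B.5).

If $t_j\ge-2$, the first sum in (B.5) is at least $c_0|X|(|X|-1)/A$, since $Y'\ge c_0$ on $[-3,0]$. So $|X|/A\le C\sqrt\Sigma+o(1)$. The bracket in (B.5) bounds the number of late humans by $C(A\Sigma+|X|)$. Since $N'\le2A$, the claim follows in all cases.

By (B.6), and since $\Gamma$ is arbitrary, $\mathbb EN'=o(A)$. So with probability tending to one, a block contains $m-A$. Its end $T$ satisfies $T\ge m-N'$, and at most $N'$ humans lie after it.

*Step 4: the profile.* Pass to a subsequence along which $t_T$ converges in distribution, and let $h$ be the survival function of the limit. Then $h=1$ on $(-1,0)$. As step functions in $L^1(-1,1)$,
$$h_i\to h(t),\qquad G_i/A\to G(t)=\int_t^1h.$$
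Since $h_i=\lambda_iG_i$ and $\sum_{i>m-A}G_i\le4A^2$, Cauchy–Schwarz and (B.6) give $\int_{-1}^1|h-gG|\le C/\sqrt\Gamma$.

Let $\Gamma\to\infty$. By Fatou's lemma, $h=gG$ almost everywhere, with $b=1$ in the definition of $g$. On $(-1,0)$, this forces $G(0)=1/4$. On $(0,1)$, it reads $-G'=2G/(1-t)$. Hence $G=(1-t)^2/4$ and $h=(1-t)/2$ there, which gives the risks.

Since $G>0$ on $(-1,1)$, (B.6) also gives $A\lambda_i\approx g(t_i)$ with $b=1$. Finally, Step 2 shows that $\sum_ih_iq_1p_n(w_i-w_i^\xi)/c\to0$, and $q_A\sim Aq_1$. This gives the wages. ∎

### B.2 Proofs of Section 4

**Proof of Theorem 3.** Call a quantity *negligible* if it is exponentially small in $m$, uniformly in $A\le m^\Gamma$. Multiplying by a fixed power of $n$ preserves this property.

The function $J(\xi)$ is continuous on the simplex, because $h_i\mu_i\le\beta h_i$. Let $\xi$ be any minimizer, ignoring feasibility. We derive its properties and then show that $(\xi,w^\xi)$ is feasible. By Proposition 1, it will follow that the optimal pairs are exactly these pairs.

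*Step 1: a candidate.* By Lemma 4(a), we can draw $T$ with $\Pr(T\ge i)=\eta_i$. Let $H=[1,T]$. For this strategy,
$$R_i=(1-\alpha)h_i+\alpha R_{i+1},\qquad R_{n+1}=0.\tag{B.7}$$
By the definition of $\eta$, and since $\nu_n=\beta$, the solution for $i\ge m$ is $R_i=\eta_i/(1+\nu_i)$. Hence $z_m=\delta$, and $z_i=\delta\alpha^{m-i}$ for $i\le m$. So the candidate has $\mu=\nu$. By (1) and Lemma 4(b), its rent is $V+O(\alpha^m)$.

*Step 2: stability.* Return to the minimizer. By Step 1, identity (1) and Lemma 4, the following are negligible:

- the difference $J(\xi)-V$;
- the sum $\sum_iR_i(\mu_i-\nu_i)^2$;
- the probability that $H$ is not a single block containing $m$.

The last item uses $\nu_m\ge\beta/n$. Let $T=\max H$. Up to negligible errors, for $i\ge m$ we therefore have (B.7) and $h_i=\Pr(T\ge i)=(1+\nu_i)R_i$. Again up to negligible errors,
$$R_m=\frac1{1+\nu_m},\qquad R_{i+1}=(1-\nu_i/\beta)R_i.$$
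The multipliers lie in $[0,1]$, so errors accumulate at most linearly. Thus $R_i-\eta_i/(1+\nu_i)$ and $\Pr(T\ge i)-\eta_i$ are negligible.

Lemma 4(a) gives $1-\nu_m/\beta\ge(1-\alpha)/2$ and
$$\prod_{k=1}^{A-1}(1-y_k)\ge\frac2{A(A+1)}.$$
So $R_i\ge c_0/n^2$ for $i>m$. The lemma also gives $\Pr(H=[1,m])=\Pr(T=m)\ge c_0/n$, so $R_i\ge c_0/n$ for $i\le m$. Consequently every $\mu_i-\nu_i$ is negligible. This proves part 2.

*Step 3: a single block.* All $R_i$ are positive, so $J$ is differentiable at $\xi$. Differentiating $h_iz_i/(h_i-z_i)$ shows that $\partial J/\partial\xi(H)=\Phi_\mu(H)$. Hence every $H$ in the support minimizes $\Phi_\mu$, and by (1) the minimum is $J(\xi)$.

The difference $\Phi_\mu-\Phi_\nu$ is uniformly negligible. By Lemma 4(b), a set with several blocks exceeds the minimum by at least $\alpha/2$ for large $m$. This proves part 1.

*Step 4: the start of the block.* Let $\bar d_i=z_i/h_i=\mu_i/(1+\mu_i)$. Then
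$$(c_0/n)\,\alpha^{(m-i)^+}\le\bar d_i\le\alpha^{(m-i)^++1}.\tag{B.8}$$
The upper bound follows from part 1. The lower bound follows from $\Pr(T=m)\ge c_0/n$ for $i\le m$, and from $\nu_i\ge\beta/n$ for $i>m$.

Take $[S,T]$ in the support. Worker $i$'s term in $\Phi_\mu$ is $(1+\mu_i)^2(\alpha^{T-i+1}-\bar d_i^{\,2})$. Adding or removing a worker at the start leaves the other terms unchanged.

If $S>1$, adding worker $S-1$ cannot lower $\Phi_\mu$, so $\alpha^{T-S+2}\ge\bar d_{S-1}^{\,2}$. By (B.8),
$$T-S\le2(m-S)^++O(\log n).$$
Since $T-S\ge m-1$, we obtain $S\le m/2+O(\log n)$, and then $S\le2m-T+O(\log n)$.

If $|H|>m$, removing worker $S$ cannot lower $\Phi_\mu$. So $\alpha^{T-S+1}\le\bar d_S^{\,2}\le\alpha^{2(m-S+1)}$, which gives $S\ge2m-T+1$.

With $T=m+k$, capacity requires $S-1\le k$, with equality exactly when $|H|=m$. We have shown that
$$(\min\{k,m-k\})^+\le S-1\le\big(\min\{k,\,m-k+C\log n\}\big)^+.$$
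This proves part 3.

*Step 5: utilization and wages.* If $A\le n/3$, then $k\le A\le m/2$, so $S-1=k$ always. If $A\ge n/3+C\log n$, then $S-1<k$ on the event $T=n$, which has positive probability.

In general, the number of idle agents is
$$k-(S-1)=2(k-m/2)^+-(k-m)^++O(\log n).$$
When $m/A\to\rho\in(0,\infty)$, production is fragile and (C2) holds. Given the feasibility shown in Step 6, Theorem 1 implies that $k/A$ converges in distribution to $F_1$. Under $F_1$, the mean of $(t-s)^+$ is $(1-s)_+^3/3$ for $s\ge0$. This proves part 4.

As $A\to\infty$, we have $\delta\to0$, and the left side of (5) equals $\beta+2\beta\delta/(1+\alpha)+O(\delta^2)$. So $\nu_m\sim(1+\alpha)\beta y_A$, while $\nu_{m+1}=\beta y_{A-1}\sim\beta y_A$. Both are at least $\beta/n$, so part 5 follows from part 2.

*Step 6: feasibility.* We check (B.1) for $i>1$. If worker $i$ never starts the block, the two conditioning events coincide, and convexity suffices. Otherwise $i\le m/2+O(\log n)$ by Step 4. The right side of (B.1) is then at least $1-\alpha^{m-i+1}$, and the left side is at most $\alpha$. So (B.1) holds for large $m$. ∎

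**Proof of Proposition 2.** Consider an on-path information set $I$ of worker $i$, and let $\bar d=\mathbb E[d_{r_i}\mid I]$. His deviation cannot affect earlier workers or AI agents, so at most $r_i$ tasks fail. His premium at $I$ must therefore be at least
$$\frac{\bar d}{1-\bar d}\ge(1+\nu_i)^2\bar d-\nu_i^2,$$
with $\nu$ from (A.1). Averaging over information sets and summing over workers gives $J\ge\mathbb E\Psi(H)$. Apply Lemma 3, let $\varepsilon\downarrow0$, and compare with Theorem 1. ∎

**Proof of Proposition 3.** Since $L_i\le n-i+1$, every feasible pair satisfies
$$W/c\ge n+\sum_ih_i(1/q_{n-i+1}-1).$$
The coefficients are nonnegative and increasing in $i$, and $\sum_ih_i\ge m$. So the right side is smallest when $h_i=\mathbf 1_{i\le m}$, where it equals $\underline W/c$.

For the upper bound, use a window with $T$ uniform on $\{m,\dots,n\}$. Put $k=n-i+1$. Given $i\in H$, the length $L_i$ is uniform on the integers from $\max\{1,k-A\}$ to $\min\{k,m\}$. By concavity, $\mathbb E[q_{L_i}\mid i\in H]\ge q_{\min\{k,m\}}/2$. Worker $i$'s expected pay is therefore at most:

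- $2ck/((A+1)q_k)\le2c/q_A$ if $k\le A$;
- $2c/q_A$ if $A<k\le2A$;
- $c/q_{k-A}$ if $k>2A$, since then $L_i\ge k-A$.

Summing and adding the AI cost $cA$ gives $W^*\le\underline W+4cA/q_A$. Finally, $q_j\le2q_A$ for $j\le2A$, so $\underline W\ge cA/(2q_A)$. ∎
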